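# Macroscopic dynamics at all time scales in a neural network with distributed transmission delays

Claude

*Autonomous unpublished manuscript*

## Abstract

The mean activity of a large random threshold network is usually computed from a recurrence equation that neglects the correlation between neuronal states and connections. Existing justifications cover a limited time after the network is started from a state unrelated to its connections. We prove the equation for a noiseless network with distributed delays, with no restriction on the initial state or the elapsed time. With probability at least $1-e^{-cn}$, every orbit of a network of $n$ neurons obeys it within a given tolerance, except at a bounded number of steps in each interval of length $\frac12\log_2 n$. The exceptions cannot be removed altogether. The weights need only a finite variance. As a consequence, a symmetric distribution of delays makes the finite network reverberate at almost all times, and under strong inhibition uniformly distributed delays preserve a firing sequence forever.

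## I. Introduction

Omi and Shinomoto [1] derived a recurrence equation for the mean activity of a threshold network with distributed delays. They found periodic, quasiperiodic and chaotic solutions. Their derivation assumes that the neuronal states remain independent of the weights and delays, and they left its justification open. For a single delay, the question goes back to Rozonoer [2] and Amari [3].

Work on this question falls into three groups.

(1) The time horizon is fixed as the network grows. Amari, Yoshida and Kanatani [4] treated this weak form of the problem and distinguished it from the strong form, which asks for validity uniformly in time. Large deviation methods give fixed-horizon limits for noisy networks [5], including networks with delays [6] and non-Gaussian weights [7].

(2) The horizon grows with the size $n$. For Gaussian matrices it reaches $o(\log n)$ for general Lipschitz iterations [8], and a power of $n$ for particular message-passing algorithms [9].

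(3) The attractors are studied by annealed calculations [10–12], which predict exponentially long transients and cycles.

The rigorous results thus stop well before the network is expected to reach an attractor. They also exclude initial states that depend on the connections.

Here we remove both restrictions. The macroscopic equation holds along every orbit, including every attractor, apart from exceptional steps whose frequency is $O(1/\log n)$. The same is true of the Gaussian distribution of inputs assumed in [1].

The proof starts by counting trajectories, as in [12] and in the entropy inequalities for random regular graphs [13]. Counting bounds the total deviation from Gaussian statistics by the entropy of the initial state. This is not enough, because a bias in a direction that the orbit keeps revisiting costs entropy only once but could spoil the equation forever. Our main step is to exclude such a bias.

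Section II states the result. Section III derives the entropy inequality, and section IV completes the proof. Section V applies the result to reverberating activity, and section VI discusses its limits.

## II. Statement of the macroscopic law

The neurons $i=1,\dots,n$ evolve by

$$
x_i(t)=\operatorname{sgn}v_i(t),\qquad v_i(t)=\sum_{j=1}^n w_{ij}\,x_j(t-d_{ij})+s_i ,\tag{1}
$$

with $\operatorname{sgn}0=1$. For continuously distributed weights, ties almost surely never occur. We normalize the inputs so that

$$
w_{ij}=\frac Wn+\sqrt{\frac\kappa n}\,\xi_{ij},\qquad s_i=S+\sqrt{1-\kappa}\,\zeta_i .
$$

Here $W,S\in\mathbb R$ are the dimensionless parameters of [1], and $0<\kappa\le1$. These three numbers are fixed. The $\xi_{ij}$ share a fixed law with mean zero and variance one, and the $\zeta_i$ are standard normal. The delay $d_{ij}$ equals $d\in\{1,\dots,m\}$ with probability $\rho_d$. All these variables are independent and are drawn once.

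We assume that the possible delays have greatest common divisor one. Otherwise time splits into residue classes that do not interact, and the results apply to each class.

Let $X(t)=n^{-1}\sum_i x_i(t)$. The macroscopic equation of [1] is

$$
X(t)=F(\mu(t)),\qquad \mu(t)=W\sum_{d=1}^m\rho_dX(t-d)+S ,\tag{2}
$$

where $F(a)=E\operatorname{sgn}(a+\eta)$. Throughout, $\eta$ denotes an independent standard normal variable.

A *history* is an $m$-tuple $f=(f_1,\dots,f_m)$ of $\pm1$-valued functions of the neuron. Its *field* is

$$
Z_i[f]=\sqrt{\frac\kappa n}\sum_j\xi_{ij}f_{d_{ij}}(j)+\sqrt{1-\kappa}\,\zeta_i+\frac Wn\sum_j\Big(f_{d_{ij}}(j)-\sum_d\rho_df_d(j)\Big).\tag{3}
$$

An orbit has the history $h(t)=(x(t-1),\dots,x(t-m))$ and the field $z(t)=Z[h(t)]$. Thus $v_i(t)=\mu(t)+z_i(t)$ exactly. The independence assumption predicts that fields are centered Gaussian with covariance

$$
C(f,g)=1-\kappa+\kappa\sum_d\rho_d\,\frac1n\sum_jf_d(j)g_d(j).\tag{4}
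$$

Fix $\ell\ge1$. Let $\Delta(t)$ be the distance between the empirical law of $(z_i(t),\dots,z_i(t+\ell-1))$ over the neurons and the centered Gaussian law with covariance $C(h(t+a),h(t+b))$, $0\le a,b<\ell$. The distance is the largest difference of expectations over 1-Lipschitz functions bounded by 1.

Put $T_n=\lfloor\frac12\log_2n\rfloor$. For Gaussian weights and $m=1$, one may instead take $T_n=\lfloor\sqrt n/\log n\rfloor$.

**Theorem 1.** *For every $\epsilon>0$ and $\ell\ge1$ there are $K<\infty$ and $c>0$ such that, for all large $n$, the following holds with probability at least $1-e^{-cn}$. For every initial history $h(1)$ and every $t_0\ge0$,*

$$
\#\{t:\ t_0<t\le t_0+T_n,\ \Delta(t)>\epsilon\}\le K .
$$

We call a time *exceptional* if $\Delta(t)>\epsilon$. Their fraction in any interval of length $T$ is at most $K/T+K/T_n$. On every cycle of the network it is at most $K/T_n$.

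To recover Eq. (2), bound the sign function above and below by linear ramps of width $w\le2$. The resulting error is at most $2\Delta/w+w/\sqrt{2\pi}$. The choice $w=2\sqrt\Delta$ gives the following bound, which is trivial if $\Delta>1$:

$$
|X(t)-F(\mu(t))|\le2\sqrt{\Delta(t)} .\tag{5}
$$

The recurrence (2) is Lipschitz. Hence, for any fixed $L$ and tolerance, the activity follows a solution of Eq. (2) for the next $L$ steps from all but boundedly many times in each window. This holds whether that solution is periodic, quasiperiodic or chaotic.

Exceptional times do occur. Take $m=\kappa=1$ with Gaussian weights, and set $x_j(0)=\operatorname{sgn}\sum_i\xi_{ij}$. The column means of $\xi$ are independent of the deviations from them. Therefore $z_i(1)$ has, jointly in $i$, the law of $\sqrt{2/\pi}+\eta_i+o(1)$, with independent $\eta_i$. Since $X(0)\to0$, we get $X(1)\to F(S+\sqrt{2/\pi})$, whereas Eq. (2) predicts $F(S)$.

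## III. Derivation of an entropy inequality

In this section we turn a supposed sequence of counterexamples to Theorem 1 into a single limit network and establish its basic properties.

### A. Finite networks

Attach to each neuron independent standard normal variables $U_i^{r,d}$, with $r\ge1$ and $1\le d\le m$. These *auxiliary variables* play no part in Eq. (1).

Fix $p,q\ge0$ and a selection $U_i$ of $l$ auxiliary variables. Given histories $f^0,\dots,f^q$ and times $1\le u_1,\dots,u_p\le T_n$, run the network from $h(1)=f^0$ and put

$$
Y_i=(f^0(i),\dots,f^q(i))\in\mathcal A=\{\pm1\}^{m(q+1)},
$$

$$
V_i=\big(U_i,\ z_i(u_1),\dots,z_i(u_p),\ Z_i[f^1],\dots,Z_i[f^q]\big).
$$

The *reference law* $\Gamma$ of $V$ is centered Gaussian. Under it the fields have covariance (4), and the auxiliary variables are standard and independent of everything else.

**Lemma 1.** *Let $\psi$ be continuous on $\mathcal A\times[-\infty,\infty]^{l+p+q}$, and let $\gamma>0$. For large $n$, with probability at least $1-e^{-\gamma n/2}$, all choices of histories and times satisfy*

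$$
\frac1n\sum_i\psi(Y_i,V_i)\le\gamma+\log\sum_{a\in\mathcal A}\int e^{\psi(a,v)}\,\Gamma(dv).\tag{6}
$$

The proof is in Appendix A.

### B. The limit network

Suppose that Theorem 1 fails for some $\epsilon$ and $\ell$. List in one sequence a countable dense set of test functions $\psi$ for every $p,q$ and every selection of auxiliary variables.

For each $j$, the theorem fails with $K=j$ and $c=1/(4j)$ for arbitrarily large $n$. For large $n$ we have $je^{-n/(2j)}<e^{-n/(4j)}$. We can therefore choose a realization, of size $n_j\to\infty$, with two properties:

- It satisfies Eq. (6) for the first $j$ test functions, with $\gamma=1/j$.
- It has an orbit with exceptional times $1\le t_1<\dots<t_j\le T_{n_j}$.

In the second property we have restarted the orbit at the beginning of the offending window.

Let $(\Omega,P)$ be the ultraproduct of the sets $\{1,\dots,n_j\}$ along a nonprincipal ultrafilter, with its Loeb probability measure. We use two standard facts [14]:

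- A sequence of functions on these sets, with values in a fixed compact metric space, defines a measurable function on $\Omega$. Its law is the ultralimit of the empirical laws.
- Every measurable $\pm1$-valued function on $\Omega$ arises in this way, up to a null set.

Thus every history on $\Omega$ has a field, once a representing sequence is chosen. From now on, expectations and entropies refer to $P$, that is, to a randomly selected neuron.

For $k\ge1$ and $k+t\ge1$, let $x^k(t)$, $h^k(t)$, $z^k(t)$ and $\mu^k(t)$ be the limits of the corresponding quantities at time $t_k+t$. This time lies in $[1,T_{n_j}]$ for large $j$. We call the $h^k(t)$ *orbit histories*. If $k'\ge k$ and $k'+t'\ge k+t$, then $h^{k'}(t')$ is not earlier than $h^k(t)$ on the original orbit.

Write $D(V)$ for the relative entropy of the law of $V$ with respect to its reference law. We use three properties of relative entropy [15]: its variational formula, its decrease under measurable maps, and its joint lower semicontinuity under weak convergence. We write $H$ for Shannon entropy and $H_2$ for the binary entropy function.

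**Lemma 2.** *Let $g^0$ be an orbit history or the initial history. Let $V$ consist of finitely many auxiliary variables, the fields of finitely many orbit histories not earlier than $g^0$, and the fields of arbitrary histories $f^1,\dots,f^q$. Then*

$$
D(V)\le H(g^0,f^1,\dots,f^q\mid V).\tag{7}
$$

*If $V$ contains no field of an orbit history, $g^0$ may be omitted.*

*Proof.* Apply Eq. (6) with $f^0=g^0$, or with a constant $f^0$ in the last case. In the limit it holds with $\gamma=0$ and, by density, for all continuous $\psi$. By the variational formula, the law of $(Y,V)$ has relative entropy at most $\log|\mathcal A|$ with respect to the product of the uniform law on $\mathcal A$ and $\Gamma$. By the chain rule, this relative entropy equals $D(V)+\log|\mathcal A|-H(Y\mid V)$. ∎

In particular, all fields are finite almost surely and have no atoms. Hence $x^k(t)=\operatorname{sgn}(\mu^k(t)+z^k(t))$ almost surely. Also, for every $k$, the law of $(z^k(0),\dots,z^k(\ell-1))$ is at distance at least $\epsilon$ from its reference law.

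Let $\mathcal H$ be the Hilbert space obtained from $\mathbb R\times L^2(\Omega)^m$ by factoring out the null vectors of the form

$$
\langle(a,f),(a',f')\rangle=(1-\kappa)aa'+\kappa\sum_d\rho_dE[f_df'_d].
$$

We identify an $m$-tuple $f$ with $(1,f)$. Histories are then unit vectors, and Eq. (4) is their inner product. Let $\mathcal H_0$ be the closed span of the orbit histories.

By Eq. (7), any linear combination of their fields has $D\le m\log2$. The variational formula with the test function $z^2/4$ then gives

$$
E\,Z[u]^2\le M\|u\|^2,\qquad M=(4m+2)\log2 .
$$

So $Z$ extends to a bounded linear map $\mathcal H_0\to L^2(\Omega)$. By lower semicontinuity, for $u_1,\dots,u_p\in\mathcal H_0$,

$$
D\big(Z[u_1],\dots,Z[u_p],V\big)\le m\log2+H(f^1,\dots,f^q\mid V),\tag{8}
$$

where $V$ consists of auxiliary variables and the fields of $f^1,\dots,f^q$. Reference covariances of fields are now inner products in $\mathcal H$.

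Finally, we need to know that asymptotically orthogonal directions produce fresh Gaussian noise. Write $V^r\rightsquigarrow\mathcal N(0,Q)$ if, for every random vector $\Theta$ on $\Omega$, the pair $(\Theta,V^r)$ converges in law to $(\Theta,V)$ with $V\sim\mathcal N(0,Q)$ independent of $\Theta$. This is mixing convergence in the sense of Rényi [16].

**Lemma 3.** *Let $V^1,V^2,\dots$ be vectors of fixed dimension whose entries are linear combinations of fields and auxiliary variables. Suppose that:*

1. *the reference covariance of $V^r$ tends to $Q$;*
2. *for each $r$, the reference cross-covariance of $V^r$ and $V^{r'}$ tends to zero as $r'\to\infty$;*
3. *$D((V^r)_{r\in I})=O(\log(|I|+1))$ uniformly over nonempty finite sets $I$.*

*Then $V^r\rightsquigarrow\mathcal N(0,Q)$.*

The proof is in Appendix B.

## IV. Analysis of the recurring component

### A. Evolution equation

Let $k$ run through a subsequence along which, for all integers $t$ and $t'$, the inner products $\langle h^k(t),h^k(t')\rangle$ converge, $\mu^k(t)\to\nu(t)$, and $x^k(t)\to y(t)$ weakly in $L^2(\Omega)$. The function $y(t)$ takes values in $[-1,1]$. It is the part of the state that recurs around the exceptional times. Define

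$$
\bar h(t)=(y(t-1),\dots,y(t-m))\in\mathcal H_0,\qquad b(t)=Z[\bar h(t)],
$$

$$
\alpha(t)=1-E\,y(t)^2,\qquad\sigma(t)^2=1-\|\bar h(t)\|^2=\kappa\sum_d\rho_d\,\alpha(t-d).\tag{9}
$$

The vectors $h^k(t)-\bar h(t)$ tend weakly to zero. Their Gram matrix converges to some $Q$ with $Q(t,t)=\sigma(t)^2$. By Eq. (8) and Lemma 3, on any finite set of times,

$$
\big(z^k(t)-b(t)\big)_t\rightsquigarrow\mathcal N(0,Q).\tag{10}
$$

The variable $b(t)+\sigma(t)\eta$ has no atoms. This is clear if $\sigma(t)>0$, and follows from Eq. (8) if $\sigma(t)=0$. Taking weak limits in the update rule therefore gives

$$
y(t)=E_\eta\operatorname{sgn}\big(\nu(t)+b(t)+\sigma(t)\eta\big).\tag{11}
$$

In the next two subsections we prove that

$$
D\big(b(0),\dots,b(\ell-1)\big)=0 .\tag{12}
$$

This will complete the proof of Theorem 1. Indeed, by Eqs. (10) and (12), the vector $(z^k(t))_{0\le t<\ell}$ converges in law to a centered Gaussian with covariance $\langle\bar h(t),\bar h(t')\rangle+Q(t,t')$. Its reference law has the same limit, although the two laws stay at distance at least $\epsilon$.

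### B. Vanishing fluctuations

First suppose that $\inf_t\sigma(t)=0$.

We have $|\nu(t)|\le|W|+|S|$, and $|b(t)|\le\sqrt{2M}$ with probability at least $1/2$. So, if $\sigma(t)\ge\delta>0$, Eq. (11) gives

$$
\alpha(t)\ge\frac12\left[1-F\!\left(\frac{|W|+|S|+\sqrt{2M}}{\delta}\right)^2\right]>0 .\tag{13}
$$

Choose times $\tau_j$ with $\sigma(\tau_j)\to0$. By Eq. (9), $\alpha(\tau_j-d)\to0$ for every possible delay $d$. By Eq. (13), also $\sigma(\tau_j-d)\to0$. Iterating, we may replace $d$ by any sum of possible delays, and every sufficiently large integer is such a sum.

Given $0<\delta<1/2$, there is consequently a time $t$ with $\alpha(t-d)<\delta$ for all $d=1,\dots,m$. Weak convergence gives

$$
\lim_k\lim_{k'}P\big(x^k(t-d)\ne x^{k'}(t-d)\big)=\tfrac12\alpha(t-d).
$$

Fix $k$ and $k'\ge k+m$ for which these $m$ probabilities are at most $\delta$. The fields $z^{k'}(t-d)$ determine the signs $x^{k'}(t-d)$. By Fano's inequality, the entropy of $h^k(t)$ given these fields is at most $mH_2(\delta)$.

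These fields belong to histories not earlier than $h^k(t)$. Adjoin them to any finite family of fields of such histories, and apply Lemma 2 with $g^0=h^k(t)$. The family then has $D\le mH_2(\delta)$.

The weak limits $\bar h(0),\dots,\bar h(\ell-1)$ lie in the closed span of the histories not earlier than $h^k(t)$. By lower semicontinuity, the left side of Eq. (12) is at most $mH_2(\delta)$. Letting $\delta\to0$ proves Eq. (12) in this case.

### C. Persistent fluctuations

Now suppose that $\sigma_0=\inf_t\sigma(t)>0$. The recurring component then nearly repeats itself in the remote past.

**Lemma 4.** *There is a sequence of times $\tau\to-\infty$ along which $y(\tau+t)$ converges in $L^2(\Omega)$ for every $t$.*

The proof is in Appendix C.

We will restart the network from a random sample of $y$. Because $y$ repeats, the sample can be decoded from the subsequent fields and the random numbers used to draw it. It therefore costs almost no entropy in Eq. (7). This use of shared randomness resembles bits-back coding [17].

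Fix $0<\delta<1/4$ and $N\ge\delta^{-2}$. By Lemma 4 we can choose $\tau_0<\tau_1<\dots<\tau_N<0$, with $\tau_1\ge\tau_0+m$, such that

$$
\|y(\tau_a-d)-y(\tau_0-d)\|_2\le\delta\qquad(1\le a\le N,\ 1\le d\le m).\tag{14}
$$

For each $r\ge1$, define a *replica* on $\Omega$ by

$$
\tilde x^r(\tau_0-d)=\operatorname{sgn}\big(y(\tau_0-d)-F(U^{r,d})\big),\qquad 1\le d\le m,
$$

$$
\tilde x^r(t)=\operatorname{sgn}\big(\nu(t)+\tilde z^r(t)\big),\qquad t\ge\tau_0 .
$$

Here $\tilde z^r(t)$ is the field of the replica's own history $\tilde h^r(t)$. Note that $F(\eta)$ is uniform on $(-1,1)$, so that $E_\eta\operatorname{sgn}(y-F(\eta))=y$.

*The replicas follow $y$ with independent fluctuations.* Write $U^r=(U^{r,1},\dots,U^{r,m})$. We claim that for every $L\ge\tau_0-1$,

$$
V_L^r:=\Big(U^r,\ \big(\tilde z^r(t)-b(t)\big)_{\tau_0\le t\le L}\Big)\rightsquigarrow\mathcal N\Big(0,\ \operatorname{diag}\big(1,\dots,1,\sigma(\tau_0)^2,\dots,\sigma(L)^2\big)\Big).\tag{15}
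$$

We first check condition 3 of Lemma 3. Consider replicas $r\in I$. Their histories are determined by their initial histories and their fields. Given the auxiliary variables, the vector $(\tilde x^r(\tau_0-d))_{r\in I}$ takes at most $|I|+1$ values, since it compares one number with $|I|$ known thresholds. Hence Eq. (8) gives

$$
D\big((V_L^r)_{r\in I}\big)\le m\log2+m\log(|I|+1).
$$

We now use induction on $L$. For $L=\tau_0-1$ only auxiliary variables occur, and Lemma 3 applies directly.

Assume Eq. (15) for $L$. By Eq. (11), the signs $\tilde x^r(t)$, $\tau_0-m\le t\le L$, converge in law, jointly with any fixed random vector, to signs that are conditionally independent given the point of $\Omega$ and have means $y(t)$. In particular, $\tilde x^r(t)\to y(t)$ weakly, and

$$
E\big[(\tilde x^r(t)-y(t))(\tilde x^r(t')-y(t'))\big]\to\alpha(t)\,\mathbf 1_{t=t'} .
$$

The inner product of $\mathcal H$ pairs only entries with the same delay. Thus the vectors $\tilde h^r(t)-\bar h(t)$, $\tau_0\le t\le L+1$, tend weakly to zero, and their Gram matrix tends to $\operatorname{diag}(\sigma(t)^2)$. These are conditions 2 and 1 of Lemma 3, which proves Eq. (15) for $L+1$.

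*The initial history can be decoded.* Put

$$
\hat y^r_d=\frac1N\sum_{a=1}^N\tilde x^r(\tau_a-d).
$$

Since $\tau_a-d\ge\tau_0$, this is a function of the replica's fields. Use $\operatorname{sgn}(\hat y_d^r-F(U^{r,d}))$ as a guess for $\tilde x^r(\tau_0-d)$.

In the limit (15), the $N$ summands are conditionally independent of one another and of the uniform threshold. If $\hat y_d$ denotes their average, Eq. (14) shows that the probability of a wrong guess tends to

$$
\tfrac12E\,|\hat y_d-y(\tau_0-d)|\le\tfrac12(\delta+N^{-1/2})\le\delta .
$$

Apply Lemma 2 to one replica, with $V=(U^r,\tilde z^r(\tau_0),\dots,\tilde z^r(\ell-1))$. Its later histories are determined by $\tilde h^r(\tau_0)$ and $V$. For large $r$, Fano's inequality yields

$$
D\big(\tilde z^r(0),\dots,\tilde z^r(\ell-1)\big)\le D(V)\le H\big(\tilde h^r(\tau_0)\mid V\big)\le mH_2(2\delta).
$$

Let $r\to\infty$. The vector on the left converges in law to $(b(t)+\sigma(t)\eta_t)_{0\le t<\ell}$, with independent $\eta_t$. Its reference covariance converges to

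$$
\langle\bar h(t),\bar h(t')\rangle+\sigma(t)^2\,\mathbf 1_{t=t'} .
$$

Neither limit depends on $\delta$. By lower semicontinuity, and then letting $\delta\to0$, the limiting vector is exactly the centered Gaussian with this covariance. Dividing its characteristic function by that of $(\sigma(t)\eta_t)$ gives Eq. (12). Theorem 1 is proved. ∎

## V. Reverberating activity in the finite network

In [1], oscillations of period $m+1$ were found for uniform delays, numerically for Eq. (2) and exactly in its limit $W\to-\infty$. We now establish them for the network (1) itself.

### A. Symmetrically distributed delays

**Theorem 2.** *Suppose that $\rho_d=\rho_{m+1-d}$ for all $d$. For every $\epsilon>0$ there are $T_0$ and $c>0$ such that, for large $n$, the following holds with probability at least $1-e^{-cn}$. On every orbit and in every interval of length $T\ge T_0$, for all but $\epsilon T$ times $t$, the values $X(t),\dots,X(t+m)$ lie within $\epsilon$ of a solution of Eq. (2) whose period divides $m+1$.*

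Stationary solutions are included. The number $m+1$ is twice the mean delay.

*Proof.* We use a Lyapunov function of the kind introduced by Herz, Li and van Hemmen [18]. The function $G(u)=\int_0^uF^{-1}$ is continuous on $[-1,1]$, and $G''>1$ in the interior. Put

$$
\mathcal E(t)=\sum_{a=0}^m\big[G(X(t-a))-SX(t-a)\big]-W\sum_{0\le a<b\le m}\rho_{b-a}X(t-a)X(t-b).
$$

With $g_t(u)=G(u)-\mu(t)u$, the symmetry of $\rho$ gives

$$
\mathcal E(t-1)-\mathcal E(t)=g_t(X(t-m-1))-g_t(X(t)).
$$

The minimum of $g_t$ is at $F(\mu(t))$, and the functions $g_t$ share a bounded modulus of continuity $\omega$. Hence

$$
\tfrac12\big[X(t-m-1)-F(\mu(t))\big]^2\le\mathcal E(t-1)-\mathcal E(t)+\omega\big(|X(t)-F(\mu(t))|\big).
$$

Sum this over the interval. The function $\mathcal E$ is bounded. By Eq. (5) and Theorem 1 with a smaller tolerance, the average of the last term is as small as we wish when $T_0$ and $n$ are large.

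Thus both $X(t)-F(\mu(t))$ and $X(t-m-1)-F(\mu(t))$ are small outside a small fraction of the times. If both vanish at $m+1$ consecutive times, the corresponding values extend to a solution of Eq. (2) with period dividing $m+1$. By compactness, values for which both are small at $m+1$ consecutive times are close to such a solution. ∎

### B. Uniformly distributed delays

An exceptional step could in principle change the firing sequence. Strong inhibition prevents this.

**Theorem 3.** *Let $\rho_d=1/m$, $0<\gamma\le1$ and $0<\delta\le\gamma/(4m)$. There is $W_0>0$ with the following property. Let $W\le-W_0$, and let $\chi(t)=\pm1$ have period $m+1$, with sum $\Sigma$ over a period satisfying $\big|mS/|W|-\Sigma\big|\le1-\gamma$. Then, for large $n$ and with probability at least $1-e^{-n}$, every orbit that satisfies $|X(t)-\chi(t)|\le2\delta$ at $m$ consecutive times satisfies it at all later times.*

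*Proof.* Put $a=|W|\gamma/(2m)$. For a fixed history $f$, the fields $Z_i[f]$ are independent and centered, with variance at most $1+W^2/n\le2$. By Chebyshev's inequality and a union bound, the probability that some history has at least $\delta n$ fields of size at least $a$ is at most

$$
2^{mn}\,2^n\,(2/a^2)^{\delta n}.
$$

This is below $e^{-n}$ when $W_0$ is large. We work outside this event.

Suppose that the asserted bound holds at times $t-m,\dots,t-1$. Since $\sum_{d=1}^m\chi(t-d)=\Sigma-\chi(t)$, we obtain

$$
\chi(t)\mu(t)\ge\frac{|W|}m(\gamma-2m\delta)\ge a .
$$

All but at most $\delta n$ neurons therefore take the value $\chi(t)$. Induction completes the proof. ∎

## VI. Discussion

The neuronal states do become correlated with the connections, and a specially chosen state can exploit this. Theorem 1 shows that the correlation cannot disturb the Gaussian input statistics for more than a bounded number of steps per window. In particular, the macroscopic equation describes the attractors, whatever their lengths and the sizes of their basins.

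Three limitations remain. The constant $K$ comes from a compactness argument and is not explicit. The theorem does not exclude an exception at a prescribed late time, so it settles the strong form of the problem only up to a vanishing fraction of steps. Finally, the proof uses the finite entropy of a binary state and does not cover analog neurons.

## Appendix A

We prove Lemma 1. Fix the times $u_1,\dots,u_p$.

A *table* assigns to each neuron a label $Y_i\in\mathcal A$ and a proposed sequence $\mathbf x_i=(x_i(1),\dots,x_i(T_n))$ of signs. From a table we can compute $\mu(t)$, $z_i(t)$ and $V_i$, whether or not the proposed sequences form an orbit. The *type* of a table records how many neurons have each value of $(Y_i,\mathbf x_i)$.

For a fixed table, the vectors $(V_i,z_i(1),\dots,z_i(T_n))$ are independent and identically distributed over $i$. Their law, the numbers $\mu(t)$ and the reference law $\Gamma$ depend only on the type. For a given type, set

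$$
J(a,\mathbf x)=E\Big[e^{\psi(a,V_1)}\,\mathbf 1\{\operatorname{sgn}(\mu(t)+z_1(t))=x(t)\text{ for }1\le t\le T_n\}\Big].
$$

Summing over the tables of this type, we find

$$
E\sum\mathbf 1\{\text{the table is an orbit}\}\,e^{\sum_i\psi(Y_i,V_i)}=\sum\prod_iJ(Y_i,\mathbf x_i)\le\Big(\sum_{a,\mathbf x}J(a,\mathbf x)\Big)^n=\Big(\sum_aEe^{\psi(a,V_1)}\Big)^n .
$$

The last expression involves only $V_1$, whose dimension is fixed. In Eq. (3), the last term has variance at most $W^2/n$. The first term is a sum of independent centered variables bounded by $|\xi_{1j}|/\sqrt n$, so Lindeberg's condition holds uniformly over tables. The first two terms together have covariance exactly (4).

By the multivariate central limit theorem and compactness of the set of covariance matrices, for large $n$ and all types,

$$
\log\sum_aEe^{\psi(a,V_1)}\le\frac\gamma4+\log\sum_a\int e^{\psi(a,v)}\Gamma(dv).
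$$

Markov's inequality now bounds the probability that an orbit of the given type violates Eq. (6) by $e^{-3\gamma n/4}$.

There are at most $T_n^p$ choices of times, and the number of types is at most

$$
(n+1)^{2^{T_n+m(q+1)}}=e^{O(\sqrt n\log n)} .
$$

A union bound proves the lemma for $T_n=\lfloor\frac12\log_2n\rfloor$.

For Gaussian weights and $m=1$, the laws and the numbers $\mu(t)$ depend only on the means and pairwise overlaps of the sign vectors in the table. Grouping tables by these quantities gives at most $(n+1)^{(T_n+q+2)^2}$ classes. This is $e^{o(n)}$ for $T_n=\lfloor\sqrt n/\log n\rfloor$, so the same argument applies. ∎

## Appendix B

We prove Lemma 3. It suffices to show that

$$
E[\phi(V^r)\mid A]\to\int\phi\,d\mathcal N(0,Q)
$$

for every event $A$ with $P(A)>0$ and every bounded 1-Lipschitz function $\phi$.

Let $\bar\phi_r$ be the reference mean of $\phi(V^r)$. By condition 1, it tends to the integral above. If the claim fails, then, changing the sign of $\phi$ if necessary, there is $\delta>0$ such that $E[\phi(V^r)\mid A]\ge\bar\phi_r+\delta$ for infinitely many $r$.

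By condition 2, we can choose $r_1<r_2<\cdots$ among these indices so that the reference cross-covariance of $V^{r_a}$ and $V^{r_b}$ has norm at most $2^{-b}$ whenever $a<b$. The joint reference covariance of $V^{r_1},\dots,V^{r_R}$ then has operator norm at most some $B>0$, independent of $R$.

The function $\Phi=\sum_{a\le R}(\phi(V^{r_a})-\bar\phi_{r_a})$ is $\sqrt R$-Lipschitz. Gaussian concentration under the joint reference law $\Gamma$ gives

$$
\log\int e^{\lambda\Phi}\,d\Gamma\le\lambda^2BR/2 .
$$

Let $D_R=D(V^{r_1},\dots,V^{r_R})$. The weighted average of the relative entropies conditional on $A$ and on its complement equals $D_R$ plus a mutual information that is at most $\log2$. So the relative entropy conditional on $A$ is at most $(D_R+\log2)/P(A)$. The variational formula gives

$$
\lambda\delta R\le\frac{D_R+\log2}{P(A)}+\frac{\lambda^2BR}2 .
$$

With $\lambda=\delta/B$, this forces $D_R$ to grow linearly in $R$, contrary to condition 3. ∎

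## Appendix C

We prove Lemma 4. Choose a sequence $\tau\to-\infty$ along which, for every $t$, we have $\nu(\tau+t)\to\nu'(t)$, $y(\tau+t)\to y'(t)$ weakly, and

$$
\|y(\tau+t)-y'(t)\|_2^2\to\beta(t).
$$

We must show that $\beta\equiv0$. Define $b',\alpha',\sigma'$ from $y'$ as in section IV A, and put

$$
\theta(t)=\frac{\kappa\sum_d\rho_d\,\beta(t-d)}{\sigma'(t)^2}.\tag{16}
$$

Weak convergence gives $\sigma(\tau+t)^2\to(1-\theta(t))\sigma'(t)^2$. Hence $\sigma'(t)\ge\sigma_0$ and $0\le\theta(t)\le1-\sigma_0^2$. By Eq. (8) and Lemma 3,

$$
b(\tau+t)-b'(t)\rightsquigarrow\mathcal N\big(0,\theta(t)\sigma'(t)^2\big).
$$

Fix $t$, and write $\theta=\theta(t)$ and $A=(\nu'(t)+b'(t))/\sigma'(t)$. By Eq. (11), $y(\tau+t)$ converges in law, jointly with any fixed variable, to

$$
F\left(\frac{A+\sqrt\theta\,\eta}{\sqrt{1-\theta}}\right).
$$

Let $R_a(\theta)$ be the covariance of $\operatorname{sgn}(a+\eta_1)$ and $\operatorname{sgn}(a+\eta_2)$ for standard normal variables with correlation $\theta$. Taking first and second moments in the limit above, we obtain

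$$
y'(t)=F(A),\qquad\alpha'(t)=E\,R_A(1),\qquad\beta(t)=E\,R_A(\theta).
$$

The Hermite expansion gives $R_a(\theta)=\sum_{k\ge1}c_k\theta^k$, with $c_k\ge0$ and $c_1=\frac2\pi e^{-a^2}$. The square $[-|a|,|a|]^2$ lies in the disc of radius $\sqrt2\,|a|$, so $F(a)^2\le1-e^{-a^2}$. Since $R_a(1)=1-F(a)^2$, it follows that $c_1\le\frac2\pi R_a(1)$. Therefore

$$
R_a(\theta)\le\Big[\frac2\pi\,\theta+\Big(1-\frac2\pi\Big)\theta^2\Big]R_a(1)\le\lambda\theta R_a(1),\qquad\lambda=1-\Big(1-\frac2\pi\Big)\sigma_0^2<1 .
$$

Put $\theta^*=\sup_t\theta(t)$. We have shown that $\beta(t)\le\lambda\theta^*\alpha'(t)$ for every $t$. Substituting this into Eq. (16) gives $\theta^*\le\lambda\theta^*$. Thus $\theta^*=0$ and $\beta\equiv0$. ∎

## References

[1] T. Omi and S. Shinomoto, *Reverberating activity in a neural network with distributed signal transmission delays*, Phys. Rev. E **76**, 051908 (2007).

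[2] L. I. Rozonoer, *Random logical nets* I–III, Autom. Remote Control (1969).

[3] S. Amari, Proc. IEEE **59**, 35 (1971); Kybernetik **14**, 201 (1974).

[4] S. Amari, K. Yoshida and K. Kanatani, SIAM J. Appl. Math. **33**, 95 (1977).

[5] O. Moynot and M. Samuelides, Probab. Theory Relat. Fields **123**, 41 (2002).

[6] T. Cabana and J. Touboul, arXiv:1302.6951.

[7] J. Touboul, arXiv:2610.38893.

[8] G. Reeves, arXiv:2508.10782.

[9] G. Li and Y. Wei, arXiv:2208.03313.

[10] U. Bastolla and G. Parisi, arXiv:cond-mat/9708215.

[11] T. Toyoizumi and H. Huang, arXiv:1502.01091.

[12] S. Hwang *et al.*, arXiv:1810.09325.

[13] Á. Backhausz and B. Szegedy, Random Struct. Algorithms **53**, 389 (2018).

[14] P. A. Loeb, Trans. Amer. Math. Soc. **211**, 113 (1975); G. Elek and B. Szegedy, Adv. Math. **231**, 1731 (2012).

[15] P. Dupuis and R. S. Ellis, *A Weak Convergence Approach to the Theory of Large Deviations* (Wiley, 1997).

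[16] A. Rényi, Acta Math. Acad. Sci. Hungar. **9**, 215 (1958).

[17] G. E. Hinton and D. van Camp, in *Proceedings of the Sixth Annual Conference on Computational Learning Theory* (1993), p. 5.

[18] A. V. M. Herz, Z. Li and J. L. van Hemmen, Phys. Rev. Lett. **66**, 1370 (1991); A. V. M. Herz, Phys. Rev. A **44**, 1415 (1991).
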